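\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The largest square inscribed in a smooth Jordan curve can be arbitrarily small compared to the inradius.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every small $\varepsilon>0$ there is a real analytic Jordan curve of length less than $16$ which encloses a disk of radius $1/2-\varepsilon$ and whose only inscribed square has side length less than $\varepsilon$. There is also a polygon with sixteen sides that has these properties. This disproves the quantitative form of Toeplitz's conjecture proposed by Pettersson, Tverberg and \"Osterg\aa rd, and shows that no smaller constant can repair it. The construction uses a duality on the squares inscribed in a set with fourfold rotational symmetry. With it we find pinched symmetric curves whose inscribed squares all have the same center, and a perturbation then removes every one of these squares except one at the pinch.
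\end{abstract}

\section{Introduction}

Toeplitz asked in 1911 whether every Jordan curve passes through the four vertices of a square \cite{Toeplitz}. Schnirelman proved that smooth curves do \cite{Sch}. Hugelmeyer showed that a smooth Jordan curve has inscribed rectangles of at least one third of all aspect ratios \cite{Hug}, Greene and Lobb obtained every aspect ratio \cite{GL1}, and Asano and Ike extended this to rectifiable curves \cite{AI}. See \cite{survey} for the earlier history. The general case is open because the squares inscribed in smooth approximations of a Jordan curve might shrink to a point.

The most direct way to prevent this would be to bound the size of the largest inscribed square from below in terms of the inradius, which is the radius of the largest enclosed disk. Such a bound would prove Toeplitz's conjecture, even if it also depended on the diameter. There has been good evidence for one. Matschke proved that a closed curve which goes around the annulus $1\leq |z|\leq 1+\sqrt2$ has an inscribed square of side length at least $\sqrt2$ \cite{Mat,survey}. Greene and Lobb recently proved a size bound, depending only on the enclosed area and the diameter, for the inscribed rectangles of a set of aspect ratios of positive measure \cite{GL3}. Pettersson, Tverberg and \"Osterg\aa rd conjectured a precise bound for squares \cite{PTO}. Their Conjecture C says that a Jordan curve made of edges of the integer grid, enclosing an axis-parallel square of side length $m$, has an inscribed square of side length at least $m/\sqrt2$. They showed that this implies Toeplitz's conjecture, and they verified it by computer for $n\times n$ grids with $n\leq13$.

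We identify the plane with $\C$. By a square we mean its set of four distinct vertices, and a square is inscribed in $K\subseteq\C$ if it is a subset of $K$. Let
$$G=\{x+iy:\ |x|\leq1,\ |y|\leq 1,\ \text{and at least one of $x,y$ is an integer}\}$$
be the grid with four unit cells. Our main result is that no bound of the above kind exists.

\begin{thm}
For every $\varepsilon\in(0,1/4)$ there is a real analytic Jordan curve $\gamma$, star-shaped about the origin, with the following properties.
\begin{enumerate}
\item[(i)] $\gamma$ has length less than $16$, and each of its points is at distance less than $\varepsilon$ from $G$.
\item[(ii)] The interior of $\gamma$ contains every $x+iy$ with $|x|,|y|\in[\varepsilon,1-\varepsilon]$.
\item[(iii)] $\gamma$ has exactly one inscribed square, and its side length is less than $\varepsilon$.
\end{enumerate}
\end{thm}

Thus the largest inscribed square can shrink to a point while the inradius, area, diameter and length all converge to positive finite limits. Theorem 1 does not decide Toeplitz's conjecture itself. As $\varepsilon\to0$, our curves approach a closed path which passes through the origin four times, and this is not a Jordan curve. The theorem does show that an approximation argument for the conjecture needs more information about the approximating curves than those four quantities.

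For $c,w\in\C$ with $w\neq0$, write $S(c,w)$ for the square with vertices $c+i^kw$, where $k\in\Z/4\Z$. We call it \emph{centered} if $c=0$ and \emph{off-center} otherwise. A set $K$ is \emph{symmetric} if $iK=K$. Every point of a symmetric Jordan curve is a vertex of a centered inscribed square, so such a curve has a whole loop of inscribed squares (compare \cite{Schwartz}). We call a symmetric set \emph{concentric} if it has no off-center inscribed square. Our main tool is the observation that the two parameters of an off-center square can be exchanged.

\begin{lem}
Suppose that $K=-K$ and that the off-center square $S(c,w)$ is inscribed in $K$. Then the square $S(w,c)$ has the endpoints of one diagonal in $K$ and the endpoints of the other in $iK$. In particular, if $K$ is symmetric, then $S(w,c)$ is inscribed in $K$.
\end{lem}

A large square which is almost centered is therefore equivalent to a small square, and small squares can be excluded by looking at a small piece of the curve.

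We now define the polygons to which this will be applied. Fix $a\in(0,1)$. For small $\eta>0$, let $P(a,\eta)$ be the closed polygon with consecutive vertices $v_j$, $j\in\Z/16\Z$, given by
$$v_0=a,\qquad v_1=1+\eta^2i,\qquad v_2=1-\eta^3+(1+\eta)i,\qquad v_3=\eta^2+(1+\eta)i,\qquad v_{j+4}=iv_j.$$
The arguments of $v_0,\dots,v_4$ increase strictly from $0$ to $\pi/2$, so this is a symmetric Jordan curve which is star-shaped about the origin. It is very close to a pinwheel of four $1\times(1+\eta)$ rectangles, separated by thin slits which stop at distance $a$ from the origin. See Figure 1. We call the four vertices $\pm a,\pm ia$ the \emph{tips}. For small $\rho>0$, let $P(a,\eta,\rho)$ be the $C^1$ curve obtained by rounding the corners: at each vertex we delete a segment of length $\rho$ from both incident edges, and we insert the circular arc which continues the remaining parts tangentially.

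\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.9]
\draw (-1,-1) rectangle (1,1);
\draw (-1,0)--(1,0);
\draw (0,-1)--(0,1);
\draw[dashed] (0.3,0)--(1,0.3)--(0.7,1)--(0,0.7)--cycle;
\node at (0.5,0.5) {$Q_s$};
\begin{scope}[xshift=3.1cm]
\foreach \r in {0,90,180,270}{
\draw[rotate=\r] (0.2,0)--(1,0.025)--(0.995,1.1)--(0.025,1.1)--(0,0.2);
\fill[rotate=\r] (0.2,0) circle (0.02);}
\node at (0.3,0.11) {$v_0$};
\node at (1.13,0.11) {$v_1$};
\node at (1.13,1.15) {$v_2$};
\node at (0.08,1.2) {$v_3$};
\end{scope}
\end{tikzpicture}
\caption{Left: the grid $G$ and one of the squares in Lemma 3. Right: the polygon $P(a,\eta)$, not to scale, with its tips marked.}
\end{figure}

\begin{thm}
Fix $a\in(0,1)$. For all sufficiently small $\eta>0$, the polygon $P(a,\eta)$ is concentric. For each such $\eta$, the curve $P(a,\eta,\rho)$ is concentric for all sufficiently small $\rho>0$.
\end{thm}

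The circle is concentric, and deforming it into an ellipse destroys all but one of its inscribed squares. The same thing can be done to our curves, and we may choose which square survives. For a positive $2\pi$-periodic function $f$, let $\gamma_f$ be the curve $\varphi\mapsto f(\varphi)e^{i\varphi}$.

\begin{thm}
Let $f$ be a positive $C^1$ function of period $\pi/2$ such that $\gamma_f$ is concentric. If $g$ has period $\pi$ and is sufficiently close to $f$ in the $C^1$ norm, then the squares inscribed in $\gamma_g$ are exactly the squares $S(0,g(\varphi)e^{i\varphi})$ for which $g(\varphi)=g(\varphi+\pi/2)$.
\end{thm}

\begin{thm}
Fix $a\in(0,1)$ and a sufficiently small $\eta>0$. Let $P_t$ be the polygon obtained from $P(a,\eta)$ by multiplying the six vertices $\pm v_1,\pm v_2,\pm v_3$ by $1+t$. For all sufficiently small $t>0$, the only square inscribed in $P_t$ is $\{a,ia,-a,-ia\}$.
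\end{thm}

Finding centered squares on a centrally symmetric curve by intersecting it with its quarter turn is an idea that appears in the work of Nielsen and Wright \cite{NW}. The content of Theorems 3 and 4 is that there are no other squares. We prove Theorem 2 in Section 2. Section 3 contains the proofs of Theorems 3 and 4, together with the consequences for Conjecture C and for Matschke's theorem. None of the proofs depend on the cited results.

\begin{proof}[Proof of Theorem 1]
Let $a=\varepsilon/2$. As $\eta\to0$, the vertices of $P(a,\eta)$ converge to those of the closed polygonal path
$$a,\quad 1,\quad 1+i,\quad i,\quad ia,\quad i,\quad -1+i,\quad -1,\quad -a,\quad \dots$$
This path lies in $G$, has length $16-8a$, and winds once around every interior point of the four cells. We may therefore fix $\eta$, and then $\rho$, so that $P(a,\eta,\rho)$ satisfies (i) and (ii) and is concentric by Theorem 2.

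Each rounding arc lies within distance $\rho$ of the vertex $v$ which it replaces. If $u$ and $u'$ are the directions of the two edges at $v$, then $\im(\bar vu)$ and $\im(\bar vu')$ are positive, and the tangent vectors of the arc are nonnegative combinations of $u$ and $u'$. So for small $\rho$ the argument has positive derivative along the whole curve, and $P(a,\eta,\rho)=\gamma_f$ for a positive $C^1$ function $f$ of period $\pi/2$. The arc which replaces $v_0$ begins below the real axis and ends above it, so $|f(0)-a|\leq\rho$. We can thus assume that $\sqrt2 f(0)<\varepsilon$.

Choose a trigonometric polynomial $p$ of period $\pi/2$ which is $C^1$ close to $f$, choose a small $t>0$, and put
$$g(\varphi)=(1+t\sin 2\varphi)\,p(\varphi).$$
Then $\gamma_g$ is a real analytic star-shaped Jordan curve. If the approximation is close enough, then $\gamma_g$ satisfies (i) and (ii), we have $\sqrt2g(0)<\varepsilon$, and Theorem 3 applies. Since
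$$g(\varphi)-g(\varphi+\pi/2)=2t\,p(\varphi)\sin2\varphi$$
vanishes only at multiples of $\pi/2$, the only square inscribed in $\gamma_g$ is $S(0,g(0))$. Its side length is $\sqrt2g(0)$.
\end{proof}

\section{Excluding Off-Center Squares}

The duality is a one-line computation.

\begin{proof}[Proof of Lemma 1]
We have $w+i^{-k}c=i^{-k}(c+i^kw)\in i^{-k}K$. The set $i^{-k}K$ is $K$ for even $k$ and $iK$ for odd $k$. Hence $w\pm c\in K$ and $w\pm ic\in iK$.
\end{proof}

Say that a sequence of sets $K_n$ \emph{approaches} a compact set $K$ if $\sup_{z\in K_n}\operatorname{dist}(z,K)\to0$. In this situation, any sequence of squares $S(c_n,w_n)\subseteq K_n$ has a subsequence along which $(c_n,w_n)$ converges to some $(c,w)$. Either $w\neq0$ and $S(c,w)$ is inscribed in $K$, or $w=0$ and the squares shrink to the point $c\in K$.

\begin{lem}
Let $K_n$ be symmetric sets which approach a compact set $K$, and suppose that none of them is concentric. After passing to a subsequence, there are squares inscribed in $K_n$ which either shrink to a point of $K$ or converge to a square $S(c,w)\subseteq K$ with $0<|w|\leq|c|$.
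\end{lem}

\begin{proof}
Choose off-center squares $S(c_n,w_n)\subseteq K_n$. By Lemma 1 we may exchange $c_n$ and $w_n$, so we can arrange that $|w_n|\leq|c_n|$. Now take a convergent subsequence.
\end{proof}

For $K=G$, the second alternative leaves very few possibilities. Given $s\in[0,1]$, let $Q_s$ be the square with vertices
$$s,\qquad 1+si,\qquad 1-s+i,\qquad (1-s)i.$$
Both $Q_0$ and $Q_1$ are the vertex set of the cell in the first quadrant. We will use the following identity, valid for the vertices $z_k=c+i^kw$ of any square because both sides equal $-2\im w$:
\begin{equation}\label{diag}
\im(z_2-z_0)=\re(z_1-z_3).
\end{equation}

\begin{lem}
If $S(c,w)\subseteq G$ and $0<|w|\leq|c|$, then $S(c,w)=i^kQ_s$ for some integer $k$ and some $s\in[0,1]$.
\end{lem}

\begin{proof}
Let $z_k=c+i^kw$. Label $z_k$ with H if its imaginary part is an integer, and with V otherwise. A vertex labeled V has integer real part. Put $u=z_1-z_0$, so that $z_{k+1}-z_k=i^ku$. The smallest axis-parallel box containing the square has center $c$, and both of its sides have length $b=|\re u|+|\im u|$. Consequently
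\begin{equation}\label{box}
|\re c|\leq 1-b/2\qquad\text{and}\qquad|\im c|\leq1-b/2.
\end{equation}

Suppose first that the labels do not alternate around the square. After a cyclic renumbering, either $z_0,z_1,z_2$ have the same label, or $z_0,z_1$ are labeled H and $z_2,z_3$ are labeled V. In the first case $u$ and $iu$ both have integer imaginary part or both have integer real part. In the second case $\im u$ and $\re(-u)$ are integers. Either way $u$ is a nonzero Gaussian integer, so $b\geq|u|\geq1$. By (\ref{box}),
$$|c|\leq\frac1{\sqrt2}\leq\frac{|u|}{\sqrt2}=|w|.$$
Our hypothesis forces equality throughout. Then $c=(\pm1\pm i)/2$ and $u$ is a power of $i$, so the square is the vertex set of a cell.

Now suppose that the labels alternate, with $z_0,z_2$ labeled H and $z_1,z_3$ labeled V. Then $2\im c=\im(z_0+z_2)$ and $2\re c=\re(z_1+z_3)$ are integers, and by (\ref{diag}) they have the same parity. They lie strictly between $-2$ and $2$ by (\ref{box}), and $c\neq0$. Therefore $c=(\pm1\pm i)/2$, and the four vertices lie one on each of the four lines which bound the cell with center $c$. After a rotation by a power of $i$, the center is $(1+i)/2$ and one vertex is a real number $s$. The other three are then $1+si$, $1-s+i$ and $(1-s)i$. These points lie in $G$ only if $0\leq s\leq1$.
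\end{proof}

To handle the first alternative in Lemma 2, we need two facts about arcs.

\begin{lem}
Let $A$ be a regular piecewise $C^1$ arc whose tangent angles lie in a closed interval $J$ of length less than $\pi$. Then the chord from any point of $A$ to a later point has its angle in $J$. Moreover:
\begin{enumerate}
\item[(a)] If $J$ has length less than $\pi/2$, then $A$ contains at most two vertices of any square.
\item[(b)] If the tangent angle is monotone along $A$, then $A$ has no inscribed square.
\end{enumerate}
\end{lem}

\begin{proof}
A chord is an integral of tangent vectors, and the nonzero vectors with angle in $J$ form a convex cone. This gives the first assertion. Any three vertices of a square determine two perpendicular chords, which proves (a).

In (b), the arc is the graph of a convex or concave function in suitable orthonormal coordinates. If $A$ contained the vertices of a square, it would therefore visit them in one of their two cyclic orders. The chord from the first to the second would then point in the direction opposite to the chord from the third to the fourth. This is impossible because $J$ has length less than $\pi$.
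\end{proof}

Let $e_j$ be the edge of $P(a,\eta)$ which runs from $v_j$ to $v_{j+1}$. The angles of $e_0,e_1,e_2,e_3$ are
$$\alpha_0,\qquad \frac\pi2+\alpha_1,\qquad \pi,\qquad \frac{3\pi}2-\alpha_3,$$
where the small positive numbers $\alpha_j$ are given by
$$\tan\alpha_0=\frac{\eta^2}{1-a},\qquad\tan\alpha_1=\frac{\eta^3}{1+\eta-\eta^2},\qquad\tan\alpha_3=\frac{\eta^2}{1+\eta-a}.$$
From now on we take $\eta$ small enough that $\alpha_1<\alpha_0<\pi/4$ and $\alpha_3<\pi/4$. The turning angles at $v_1,v_2,v_3$ are $\pi/2+\alpha_1-\alpha_0$, $\pi/2-\alpha_1$ and $\pi/2-\alpha_3$. So \emph{the polygon turns by less than $\pi/2$ at every vertex other than a tip}.

\begin{lem}
No square is inscribed in $e_{-2}\cup e_{-1}\cup e_0\cup e_1$.
\end{lem}

\begin{proof}
Let $A^-=e_{-2}\cup e_{-1}$ and $A^+=e_0\cup e_1$. Apart from their common endpoint $a$, the arc $A^-$ lies below the real axis and $A^+$ lies above it. Suppose that a square is inscribed in their union. By Lemma 4(a), each arc contains at most two of its vertices. Hence $a$ is not a vertex, two vertices lie on $A^+$ above the axis, and two lie on $A^-$ below it.

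The diagonals of a square cross, so these two pairs form opposite sides. Let $u$ be a vector along these sides, of the same length as they are. The other two sides are given by $\pm iu$. Since both upper vertices are higher than both lower vertices, we have $|\re u|>|\im u|$. In other words, the two sides have a common slope in $(-1,1)$.

By Lemma 4, the chords of $A^+$ have angles in $[\alpha_0,\pi/2+\alpha_1]$, so those with slope in $(-1,1)$ have positive slope. The chords of $A^-$ have angles in $[\pi/2,\pi-\alpha_3]$, so those with slope in $(-1,1)$ have negative slope. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Suppose that $P(a,\eta)$ fails to be concentric for a sequence of values of $\eta$ tending to $0$. The edges $e_0,e_1,e_2,e_3$ converge to the segments $[a,1]$, $[1,1+i]$, $[1+i,i]$ and $[i,ia]$, so the polygons approach
$$G_a=\{z\in G:|z|\geq a\}.$$
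Consider the squares supplied by Lemma 2. We are free to multiply them all by a fixed power of $i$.

Assume that they shrink to a point $z\in G_a$. Eventually their vertices lie only on edges whose limiting segments contain $z$. After a rotation, either $z\in[a,1]$, or $z$ is a point of $[1,1+i]\cup[1+i,i]$ other than $1$ and $i$. In the first case the squares are eventually inscribed in $e_{-2}\cup e_{-1}\cup e_0\cup e_1$, contrary to Lemma 5. In the second case they are eventually inscribed in $e_1\cup e_2$, contrary to Lemma 4(a).

By Lemmas 2 and 3, we may therefore assume that the squares converge to some $Q_s\subseteq G_a$. Since $0\notin G_a$, we have $0<s<1$. Number the vertices counterclockwise so that
$$z_0\to s,\qquad z_1\to1+si,\qquad z_2\to1-s+i,\qquad z_3\to(1-s)i.$$
Eventually $z_0\in e_{-1}\cup e_0$, $z_1\in e_1$, $z_2\in e_2$ and $z_3\in e_3\cup e_4$. Reading off the coordinates of these edges gives
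$$|\im z_0|\leq\eta^2,\qquad \re z_1\leq1,\qquad \im z_2=1+\eta,\qquad|\re z_3|\leq\eta^2.$$
By (\ref{diag}), it follows that
$$1+\eta-\eta^2\leq\im(z_2-z_0)=\re(z_1-z_3)\leq1+\eta^2.$$
This is false for $\eta<1/2$, so the first assertion is proved.

Now fix $\eta$ for which $P=P(a,\eta)$ is concentric, and suppose that $P(a,\eta,\rho)$ fails to be concentric for a sequence of values of $\rho$ tending to $0$. These curves are symmetric and approach $P$. As $P$ has no off-center square, Lemma 2 gives inscribed squares which shrink to a point of $P$. Eventually each of them lies on an arc consisting of one rounded corner and the two straight segments next to it. The tangent angle along this arc is monotone and changes by less than $\pi$, which contradicts Lemma 4(b).
\end{proof}

\section{Breaking the symmetry}

Our perturbations destroy the symmetry under a quarter turn but keep the symmetry under a half turn. This is enough for Lemma 1 to remain useful.

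\begin{lem}
Let $K$ be compact and concentric, and let $K_n$ be sets with $K_n=-K_n$ which approach $K$. Suppose that every $K_n$ has an off-center inscribed square. After passing to a subsequence, there are squares $T_n$ shrinking to a point of $K$ such that one diagonal of $T_n$ has both endpoints in $K_n$, and the other has both endpoints in $K_n$ or both endpoints in $iK_n$.
\end{lem}

\begin{proof}
Take off-center squares $S(c_n,w_n)\subseteq K_n$, and pass to a subsequence so that $(c_n,w_n)\to(c,w)$. Since $K$ is concentric, either $w=0$ or $c=0$. If $w=0$, let $T_n=S(c_n,w_n)$. If $c=0$, let $T_n=S(w_n,c_n)$ and apply Lemma 1. In both cases $T_n$ shrinks to the point $c+w\in K$.
\end{proof}

Before using this lemma to finish the construction, we record what Theorem 1 says about the statements in the introduction. First, Conjecture C of \cite{PTO} is false, and it remains false when $1/\sqrt2$ is replaced by any positive constant.

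\begin{crl}
For every $\delta>0$ there are a positive integer $m$ and a Jordan curve $J$ made of edges of the integer grid such that the interior of $J$ contains a solid axis-parallel square of side length $m$, while every square inscribed in $J$ has side length less than $\delta m$.
\end{crl}

\begin{proof}
Take $\gamma$ from Theorem 1 with $\varepsilon<\min(\delta/2,1/4)$. Its interior $\Omega$ contains the solid square $B=\{x+iy:x,y\in[1/4,3/4]\}$. Let $n$ be a large multiple of $4$, and consider the closed cells of the grid of mesh $1/n$ which are contained in $\Omega$. The sum of their oriented boundaries is a cycle in the grid. Every edge which survives in this sum belongs to a cell that meets $\gamma$, so the cycle lies within distance $\sqrt2/n$ of $\gamma$. For large $n$ it misses $B$ and has winding number one around $B$. Decompose it into simple cycles. At least one of them, say $J_n$, has nonzero winding number around $B$ and therefore encloses $B$.

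The curves $J_n$ approach $\gamma$. If infinitely many of them had an inscribed square of side length at least $\varepsilon$, then so would $\gamma$. Hence for large $n$ all squares inscribed in $J_n$ have side length less than $\varepsilon$. Take $J=nJ_n$ and $m=n/2$.
\end{proof}

Second, Matschke's theorem for the annulus $1\leq|z|\leq1+\sqrt2$ has no analogue for moderately wider annuli, whatever lower bound on the side length one asks for.

\begin{crl}
For every $R>3\sqrt2$ and every $\delta>0$, there is a real analytic Jordan curve in the annulus $1<|z|<R$ which encloses the unit disk and whose only inscribed square has side length less than $\delta$.
\end{crl}

\begin{proof}
The interior of the curve in Theorem 1 contains the closed disk of radius $1/2-\varepsilon$ about $(1+i)/2$, and the curve lies in the open disk of radius $3/\sqrt2+\varepsilon$ about the same point. Move this point to the origin, divide by $1/2-\varepsilon$, and take $\varepsilon$ small.
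\end{proof}

The area enclosed by the curves in Theorem 1 tends to $4$ and their diameter tends to $2\sqrt2$. They therefore eventually enclose more than half the area of a disk of the same diameter. Under this hypothesis, Greene and Lobb used Floer homology to find a square on every rectifiable curve \cite{GL2}. Theorem 1 shows that the square they find has no positive lower bound on its size which is uniform over curves of a given diameter and bounded length.

It remains to prove the two perturbation theorems. In each case we show that the diagonals of the squares in Lemma 6 cannot be perpendicular.

\begin{proof}[Proof of Theorem 3]
Since $g$ has period $\pi$, the centered squares inscribed in $\gamma_g$ are exactly the ones in the statement. Suppose that there are functions $g_n$ of period $\pi$, converging to $f$ in $C^1$, such that every $K_n=\gamma_{g_n}$ has an off-center inscribed square. Let $T_n$ be the squares given by Lemma 6, and let $\gamma_f(\varphi_0)$ be the point to which they shrink.

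The set $iK_n$ is the curve associated with $\varphi\mapsto g_n(\varphi-\pi/2)$, and these functions also converge to $f$ in $C^1$. So either diagonal of $T_n$ has endpoints $\gamma_{h_n}(\varphi_n)$ and $\gamma_{h_n}(\psi_n)$, where $h_n\to f$ in $C^1$ and the distinct numbers $\varphi_n,\psi_n$ both tend to $\varphi_0$. We have
$$\frac{\gamma_{h_n}(\psi_n)-\gamma_{h_n}(\varphi_n)}{\psi_n-\varphi_n}\longrightarrow\gamma_f'(\varphi_0)\neq0.$$
Thus the directions of both diagonals converge to that of the tangent line at $\gamma_f(\varphi_0)$. This is impossible, because the diagonals are perpendicular.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Write $P=P(a,\eta)$. The vertices of $P_t$ have the same arguments as those of $P$, so $P_t$ is a star-shaped Jordan curve, and $P_t=-P_t$. In each open quadrant, one of the polygons $P_t$ and $iP_t$ coincides with $P$. The other is obtained by moving three vertices radially outward while keeping the tips fixed, so it is strictly farther from the origin along every ray in that open quadrant. Therefore $P_t\cap iP_t$ consists of the four tips. The vertices of a centered square inscribed in $P_t$ lie in this intersection, so the tips form the only such square.

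Suppose that $P_t$ has an off-center inscribed square for a sequence of values of $t$ tending to $0$. By Theorem 2 and Lemma 6, there are squares $T_n$ shrinking to a point $z\in P$, each diagonal of which is a chord of $P_t$ or a chord of $iP_t$. The vertices and edge directions of both of these polygons converge to those of $P$.

Assume that $z$ is not a tip. The angles of the one or two edges of $P$ through $z$ lie in the interior of some interval $J$ of length less than $\pi/2$. For large $n$, each diagonal of $T_n$ has its endpoints on the corresponding one or two edges of $P_t$ or of $iP_t$, whose angles also lie in $J$. By Lemma 4, both diagonals have angles in $J$ when suitably oriented. They cannot be perpendicular.

Now assume that $z$ is a tip, and let $W$ be the union of the two rays from $z$ along the adjacent edges of $P$. Near $z$, each of $P_t$ and $iP_t$ consists of two segments starting exactly at $z$, whose directions converge to those of these rays. Dilate $T_n$ about $z$ so that its farthest vertex is at distance one from $z$, and pass to a convergent subsequence. The limit lies in $W$. By Lemma 4(b) it is not a square, so it is a single point of $W$ at distance one from $z$. For large $n$, each diagonal of $T_n$ therefore lies along a single edge, and the directions of both edges converge to that of the ray containing this point. Once again the diagonals cannot be perpendicular, and the proof is complete.
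\end{proof}

\begin{thebibliography}{12}

\bibitem{AI}
T.~Asano and Y.~Ike.
\newblock The rectifiable rectangular peg problem.
\newblock {\em arXiv:2412.21057}.

\bibitem{GL1}
J.~E. Greene and A.~Lobb.
\newblock The rectangular peg problem.
\newblock {\em Ann. of Math. (2)}, 194(2):509--517, 2021.

\bibitem{GL2}
J.~E. Greene and A.~Lobb.
\newblock Floer homology and square pegs.
\newblock {\em arXiv:2404.05179}, 2024.

\bibitem{GL3}
J.~E. Greene and A.~Lobb.
\newblock Jordan curves inscribe a positive measure of rectangles.
\newblock {\em arXiv:2604.17116}, 2026.

\bibitem{Hug}
C.~Hugelmeyer.
\newblock Inscribed rectangles in a smooth {J}ordan curve attain at least one third of all aspect ratios.
\newblock {\em Ann. of Math. (2)}, 194(2):497--508, 2021.

\bibitem{Mat}
B.~Matschke.
\newblock On the square peg problem and its relatives.
\newblock {\em arXiv:1001.0186}.

\bibitem{survey}
B.~Matschke.
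\newblock A survey on the square peg problem.
\newblock {\em Notices Amer. Math. Soc.}, 61(4):346--352, 2014.

\bibitem{NW}
M.~J. Nielsen and S.~E. Wright.
\newblock Rectangles inscribed in symmetric continua.
\newblock {\em Geom. Dedicata}, 56(3):285--297, 1995.

\bibitem{PTO}
V.~H. Pettersson, H.~A. Tverberg, and P.~R.~J. \"Osterg\aa rd.
\newblock A note on {T}oeplitz' conjecture.
\newblock {\em Discrete Comput. Geom.}, 51(3):722--728, 2014.

\bibitem{Sch}
L.~G. Schnirelman.
\newblock On some geometric properties of closed curves.
\newblock {\em Usp. Mat. Nauk}, 10:34--44, 1944.

\bibitem{Schwartz}
R.~E. Schwartz.
\newblock A trichotomy for rectangles inscribed in {J}ordan loops.
\newblock {\em arXiv:1804.00740}, 2018.

\bibitem{Toeplitz}
O.~Toeplitz.
\newblock \"Uber einige {A}ufgaben der {A}nalysis situs.
\newblock {\em Verhandlungen der Schweizerischen Naturforschenden Gesellschaft in Solothurn}, 1911.

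\end{thebibliography}

\end{document}
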